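\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\zero{\boldsymbol{0}}
\def\G{\mathcal{G}}
\def\hyp{\mathcal{H}}
\def\T{\mathcal{T}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ecd}{ecd}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\supp}{supp}

\title{Hedetniemi's conjecture for Kneser hypergraphs of different ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hajiabolhassan and Meunier showed that the chromatic number of a categorical product of usual Kneser hypergraphs with a common rank is the least chromatic number of a factor. They left the case of different ranks open. We prove the equality whenever the ranks are totally ordered by divisibility, by means of a lower bound for general Kneser hypergraphs. For two factors of ranks $r\leq s$ such that $r/\gcd(r,s)$ is a prime power, we prove that the chromatic number of the product tends to infinity with those of the factors. If this quotient is prime, the equality holds as soon as the chromatic number of the second factor is at least $12rs$ times the square of that of the first. The proof of these last two results rests on a Borsuk--Ulam lemma for Lipschitz functions, obtained by an operator argument. The equality for arbitrary ranks remains open.
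\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorical product and coloring}
All hypergraphs in this paper are finite, and $\emptyset$ is never an edge. The {\em categorical product} $\G_1\times\cdots\times\G_t$ of hypergraphs~\cite{DoWa80} has vertex set $V(\G_1)\times\cdots\times V(\G_t)$. A set of vertices is an edge when, for every $\ell$, its projection on $V(\G_\ell)$ is an edge of $\G_\ell$. A coloring of the vertices is {\em proper} if it leaves no edge monochromatic, and the {\em chromatic number} $\chi$ is the least number of colors in a proper coloring. Since a proper coloring of a factor pulls back to the product, we have
$$\chi(\G_1\times\cdots\times\G_t)\leq\min_{\ell}\chi(\G_\ell).$$
Zhu~\cite{Zh92} conjectured that equality always holds. For graphs, this is Hedetniemi's conjecture, which Shitov~\cite{Sh19} disproved. Raanes~\cite{Ra26} has since found pairs of graphs with arbitrarily large chromatic numbers and a $4$-colorable product. For a given family of hypergraphs, one can therefore ask both whether the equality holds and whether the chromatic number of the product grows at all.

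\subsection{Kneser hypergraphs}
The {\em Kneser hypergraph} $\KG^r(\hyp)$ of {\em rank} $r$ has the edges of $\hyp$ as vertices, and the sets of $r$ pairwise disjoint edges of $\hyp$ as edges. When $\hyp$ consists of all $k$-subsets of $[n]$, with $n\geq rk$, we get the {\em usual} Kneser hypergraph $\KG^r(n,k)$.

Three parameters are commonly used to bound $\chi(\KG^r(\hyp))$ from below. Let $r\geq2$, let $Z_r$ be the group of $r$th roots of unity, and identify $V(\hyp)$ with $[n]$. For $\x\in(Z_r\cup\{0\})^n$ and $u\in Z_r$, put $\supp_u(\x)=\{j:\,x_j=u\}$, and let $|\x|$ be the number of nonzero entries. We call $\x$ {\em independent} if no $\supp_u(\x)$ contains an edge of $\hyp$, and {\em equitable} if the $r$ numbers $|\supp_u(\x)|$ differ by at most one. For an ordering $\pi$ of $[n]$, let $\alt_\pi(\x)$ be the largest length of a subsequence of nonzero entries, read in this order, in which consecutive terms differ. The {\em colorability defect}~\cite{Kr92}, the {\em equitable colorability defect}~\cite{AbAl18}, and the {\em alternation number}~\cite{AlHa15} are
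$$\cd_r(\hyp)=n-\max_{\x}|\x|,\qquad \ecd_r(\hyp)=n-\max_{\x\text{ equitable}}|\x|,\qquad \alt_r(\hyp)=\min_\pi\max_{\x}\alt_\pi(\x),$$
where $\x$ ranges over independent vectors. We set
$$\eta_r(\hyp)=\max\{\ecd_r(\hyp),\,n-\alt_r(\hyp)\}\geq\cd_r(\hyp).$$
For the $k$-subsets of $[n]$, we have $\cd_r=n-r(k-1)$, and the theorem of Alon, Frankl, and Lov\'asz~\cite{AlFrLo86} reads
\begin{equation}\label{eq:afl}
\chi(\KG^r(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil.
\end{equation}

Hajiabolhassan and Meunier~\cite{HaMe16} proved that
$$\chi\left(\KG^r(\hyp_1)\times\cdots\times\KG^r(\hyp_t)\right)\geq\frac1{r-1}\min_\ell\cd_r(\hyp_\ell),$$
and that $\cd_r$ can be replaced by $|V|-\alt_r$. Abyazi Sani, Alishahi, and Taherkhani~\cite{AbAlTa18} obtained the same bound with $\ecd_r$. Daneshpajouh, Karasev, and Volovikov~\cite{DaKaVo23} gave a homological bound for products, based on the action of one group of prime order. Hajiabolhassan and Meunier deduced that Zhu's equality holds for usual Kneser hypergraphs of the same rank, and they pointed out that they had no proof for different ranks. We are not aware of later progress on that case.

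\subsection{Main results}
Our first result lets each factor have its own rank.

\begin{theorem}\label{thm:chain}
Let $\hyp_1,\ldots,\hyp_t$ be hypergraphs and let $r_1,\ldots,r_t\geq2$ be integers with $r_1\mid r_2\mid\cdots\mid r_t$. Then
$$\chi\left(\KG^{r_1}(\hyp_1)\times\cdots\times\KG^{r_t}(\hyp_t)\right)\geq\min_{\ell=1,\ldots,t}\frac{\eta_{r_\ell}(\hyp_\ell)}{r_\ell-1}.$$
\end{theorem}

For equal ranks, this contains the lower bounds of~\cite{HaMe16} and~\cite{AbAlTa18} quoted above, and each factor may now use the better of the two parameters. Together with~\eqref{eq:afl}, it gives the following.

\begin{corollary}\label{cor:chain}
If $r_1\mid r_2\mid\cdots\mid r_t$, with $r_1\geq2$ and $n_\ell\geq r_\ell k_\ell$ for all $\ell$, then
$$\chi\left(\KG^{r_1}(n_1,k_1)\times\cdots\times\KG^{r_t}(n_t,k_t)\right)=\min_{\ell=1,\ldots,t}\chi\left(\KG^{r_\ell}(n_\ell,k_\ell)\right).$$
\end{corollary}

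Our second result concerns ranks that do not divide each other.

\begin{theorem}\label{thm:mixed}
Let $\hyp_1,\hyp_2$ be hypergraphs and let $2\leq r\leq s$ be integers such that $r/\gcd(r,s)=p^a$, with $p$ prime and $a\geq1$. Then
$$\chi\left(\KG^r(\hyp_1)\times\KG^s(\hyp_2)\right)\geq\min\left\{\frac{\cd_r(\hyp_1)}{a(r-1)},\ \sqrt{\frac{\cd_s(\hyp_2)}{6rs^2}}\right\}.$$
\end{theorem}

\begin{corollary}\label{cor:mixed}
Let $r,s,a$ be as in Theorem~$\ref{thm:mixed}$, and let $\G_1=\KG^r(n_1,k_1)$ and $\G_2=\KG^s(n_2,k_2)$. Then
$$\chi(\G_1\times\G_2)\geq\min\left\{\frac{\chi(\G_1)}{a},\ \sqrt{\frac{\chi(\G_2)}{12rs}}\right\}.$$
In particular, if $a=1$ and $\chi(\G_2)\geq12rs\,\chi(\G_1)^2$, then $\chi(\G_1\times\G_2)=\min\{\chi(\G_1),\chi(\G_2)\}$.
\end{corollary}

\begin{proof}
Let $C\geq0$ be an integer smaller than the minimum. Then $\chi(\G_1)-1\geq aC$ and $\chi(\G_2)-1\geq12rsC^2$. By~\eqref{eq:afl}, the two colorability defects exceed $a(r-1)C$ and $12rs(s-1)C^2\geq6rs^2C^2$ respectively. Theorem~\ref{thm:mixed} gives $\chi(\G_1\times\G_2)>C$.
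\end{proof}

These bounds involve $n_\ell$ and $k_\ell$ only through the chromatic numbers. Every pair of ranks $r\leq s$ with $r\leq5$ falls under one of the two theorems. We do not obtain Zhu's equality for all ranks; Section~\ref{sec:further} says what is missing.

Theorem~\ref{thm:chain} is proved with the tools of~\cite{HaMe16,AbAlTa18}. Theorem~\ref{thm:mixed} calls for a different method. Already for $r=2$ and $s=3$, the natural symmetry group is $Z_2\times Z_3$, which admits equivariant maps from free complexes of any dimension to one fixed sphere without fixed points. Maps of this kind are the source of Raanes's examples. We get around them by using a Lipschitz condition in addition to continuity.

\section{Proof of the result for ranks dividing each other}\label{sec:chain}

\subsection{Main steps of the proof}
We use three lemmas. The first is proved in Section~\ref{subsec:prime} and the other two in Section~\ref{subsec:reduction}. From now on, $C$ is a positive integer. (All the defects vanish on a hypergraph without edges, so both theorems are trivial when their right-hand side is at most one.)

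\begin{lemma}\label{lem:prime}
Let $p$ be a prime and assume that $\eta_p(\hyp_\ell)>(p-1)C$ for all $\ell\in[t]$. For every map $c:E(\hyp_1)\times\cdots\times E(\hyp_t)\to[C]$, there are $p$ tuples of the same color whose $\ell$th entries are pairwise disjoint for each $\ell$.
\end{lemma}

An edge of a product of Kneser hypergraphs of rank $p$ may have more than $p$ elements. It matters in the next lemma that we get one with exactly $p$. We also allow rank one there; the edges of $\KG^1(\hyp)$ are its singletons.

\begin{lemma}\label{lem:lift}
Let $p$ be a prime and $r_1,\ldots,r_t\geq1$. For each $\ell$, let $\T_\ell$ be a hypergraph on $V(\hyp_\ell)$ with $\eta_p(\T_\ell)>(p-1)C$. Assume that $\prod_\ell\KG^{r_\ell}(\hyp_\ell[A_\ell])$ is not $C$-colorable for any choice of edges $A_\ell\in E(\T_\ell)$. Then $\prod_\ell\KG^{pr_\ell}(\hyp_\ell)$ is not $C$-colorable.
\end{lemma}

Here $\hyp[A]$ has vertex set $A$ and keeps the edges of $\hyp$ contained in $A$. For $\theta\in\{\cd,\eta\}$ and integers $r\geq2$ and $D\geq0$, let $\T^\theta_{r,D}(\hyp)$ be the hypergraph on $V(\hyp)$ whose edges are the sets $A$ with $\theta_r(\hyp[A])>D$.

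\begin{lemma}\label{lem:defect}
For every $p\geq2$, we have $\theta_{pr}(\hyp)\leq pD+\theta_p\bigl(\T^\theta_{r,D}(\hyp)\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{thm:chain}$]
Assume that $\eta_{r_\ell}(\hyp_\ell)>(r_\ell-1)C$ for all $\ell$. We show by induction on $r_t$ that the product is not $C$-colorable. Take a prime $p$ dividing $r_1$ and write $r_\ell=pr'_\ell$. Put $\T_\ell=\hyp_\ell$ if $r'_\ell=1$, and $\T_\ell=\T^\eta_{r'_\ell,(r'_\ell-1)C}(\hyp_\ell)$ otherwise. We have $\eta_p(\T_\ell)>(p-1)C$: by assumption in the first case, and by Lemma~\ref{lem:defect} in the second.

Choose edges $A_\ell\in E(\T_\ell)$ and color $\prod_\ell\KG^{r'_\ell}(\hyp_\ell[A_\ell])$ with $C$ colors. If $r'_\ell=1$, then $A_\ell$ is an edge of $\hyp_\ell[A_\ell]$, and we fix the $\ell$th coordinate to be $A_\ell$. The ranks of the other coordinates still divide each other, so the induction hypothesis yields a monochromatic edge. (If no coordinate is left, the fixed tuple alone is an edge.) Lemma~\ref{lem:lift} completes the proof.
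\end{proof}

\subsection{Removing a common prime factor}\label{subsec:reduction}
The argument goes back to the reduction of Alon, Frankl, and Lov\'asz~\cite{AlFrLo86} and K\v{r}\'i\v{z}~\cite{Kr00}, in the form used in~\cite{HaMe16,AbAlTa18}.

\begin{proof}[Proof of Lemma~$\ref{lem:lift}$]
Color $\prod_\ell\KG^{pr_\ell}(\hyp_\ell)$ with $C$ colors. For each $A=(A_1,\ldots,A_t)\in\prod_\ell E(\T_\ell)$, select a monochromatic edge $M(A)$ of $\prod_\ell\KG^{r_\ell}(\hyp_\ell[A_\ell])$ and give its color to $A$. Lemma~\ref{lem:prime} provides tuples $A^{(1)},\ldots,A^{(p)}$ of the same color whose $\ell$th entries are pairwise disjoint for each $\ell$. The $\ell$th projection of $M(A^{(j)})$ consists of $r_\ell$ pairwise disjoint edges inside $A^{(j)}_\ell$. Hence $M(A^{(1)})\cup\cdots\cup M(A^{(p)})$ is a monochromatic edge of $\prod_\ell\KG^{pr_\ell}(\hyp_\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{lem:defect}$]
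Write $\T=\T^\theta_{r,D}(\hyp)$ and $n=|V(\hyp)|$. Let $\x\in(Z_p\cup\{0\})^n$ be independent for $\T$, and put $X_u=\supp_u(\x)$. As $X_u$ is not an edge of $\T$, we have $\theta_r(\hyp[X_u])\leq D$. After discarding at most $D$ vertices, we can thus split $X_u$ into $r$ sets containing no edge of $\hyp$. The resulting $pr$ sets form a vector $\x'\in(Z_{pr}\cup\{0\})^n$, independent for $\hyp$, with $|\x'|\geq|\x|-pD$. Taking $|\x|=n-\cd_p(\T)$ settles the case $\theta=\cd$.

Let $\theta=\eta$, and keep this choice of $\x$. Take an ordering $\pi$ attaining $\alt_{pr}(\hyp)$. Since $\alt_r(\hyp[X_u])\geq|X_u|-D$, we can split each $X_u$ so that retained vertices that are consecutive within $X_u$ go to different sets. Then consecutive nonzero entries of $\x'$ differ, and so $n-\alt_{pr}(\hyp)\leq n-|\x'|\leq pD+\cd_p(\T)$.

Finally, take $\x$ equitable with $|\x|=n-\ecd_p(\T)$. Split each $X_u$ equitably, discarding exactly $\min\{D,|X_u|\}$ vertices. This is possible because deleting a vertex from a largest class preserves equitability. For some $b$, every $X_u$ retains $b$ or $b+1$ vertices, so each of the $pr$ sets has size $\lfloor b/r\rfloor$ or $\lfloor b/r\rfloor+1$. Hence $\ecd_{pr}(\hyp)\leq pD+\ecd_p(\T)$.
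\end{proof}

\subsection{The case of a common prime rank}\label{subsec:prime}
We write $\x\subseteq\x'$ if $\supp_u(\x)\subseteq\supp_u(\x')$ for all $u$. The group $Z_p$ acts on vectors by multiplication. We use the following form of the $Z_p$-Tucker lemma, a special case of Dold's theorem (see~\cite[Section~6.2]{Ma03} and~\cite{Zi02}).

\begin{lemma}[$Z_p$-Tucker lemma]\label{lem:tucker}
Let $p$ be a prime. On $(Z_p\cup\{0\})^n\setminus\{\zero\}$, let $\sigma$ be an equivariant map to $Z_p$ and let $\nu$ be an invariant map to $[m]$. If $\sigma(\x)=\sigma(\x')$ whenever $\x\subseteq\x'$ and $\nu(\x)=\nu(\x')$, then $m\geq n$.
\end{lemma}

The labeling below is that of~\cite{HaMe16,AbAlTa18}, arranged so that the factors can be treated separately. As $Z_p$ acts freely on its nonempty proper subsets, we can fix an equivariant map $\varepsilon$ from these subsets to $Z_p$.

\begin{proof}[Proof of Lemma~$\ref{lem:prime}$]
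Let $n_\ell=|V(\hyp_\ell)|$. We begin with a single factor, and attach a weight $w(\y)$ and a sign $\rho(\y)$ to each nonzero $\y\in(Z_p\cup\{0\})^{n_\ell}$. We set $w(\zero)=0$.

If $\ecd_p(\hyp_\ell)>(p-1)C$, let $h=\min_u|\supp_u(\y)|$ and $B=\{u:\,|\supp_u(\y)|>h\}$. Put $w(\y)=ph+|B|$, which is the largest size of an equitable vector below $\y$. Let $\rho(\y)$ be $\varepsilon(B)$ if $B\neq\emptyset$, and the first nonzero entry of $\y$ if $B=\emptyset$. Otherwise, order the vertices by some $\pi$ attaining $\alt_p(\hyp_\ell)$, put $w(\y)=\alt_\pi(\y)$, and let $\rho(\y)$ be the first nonzero entry in this order.

In both cases $w$ is invariant and nondecreasing, $1\leq w(\y)\leq|\y|$, and $\rho$ is equivariant. Moreover, $w(\y)\leq n_\ell-(p-1)C-1$ if $\y$ is independent. If $\y\subsetneq\y'$ have the same weight, they have the same sign. Indeed, in the first case they have the same $h$ and the same nonempty $B$. In the second case, a different first entry could be prepended to a longest alternating subsequence of $\y$.

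Let $A_\ell(\y)$ be the set of those $u$ for which $\supp_u(\y)$ contains an edge of $\hyp_\ell$, and define
$$\nu_\ell(\y)=\begin{cases}|\y|&\text{if }A_\ell(\y)=Z_p,\\ |A_\ell(\y)|+\max\{w(\y'):\,\y'\subseteq\y\text{ independent}\}&\text{otherwise.}\end{cases}$$
For $\y\neq\zero$, let $\sigma_\ell(\y)$ be $\rho(\y)$ if $A_\ell(\y)\in\{\emptyset,Z_p\}$, and $\varepsilon(A_\ell(\y))$ otherwise. An independent vector below $\y$ misses a vertex of $\supp_u(\y)$ for each $u\in A_\ell(\y)$, so $\nu_\ell(\y)\leq|\y|$. It follows that $\nu_\ell$ is nondecreasing, and it vanishes only at $\zero$. If $\zero\neq\y\subsetneq\y'$ and $\nu_\ell(\y)=\nu_\ell(\y')$, then $A_\ell(\y)=A_\ell(\y')\neq Z_p$, and therefore $\sigma_\ell(\y)=\sigma_\ell(\y')$.

Suppose now that the $p$ tuples do not exist. Put $n=\sum_\ell n_\ell$ and $\alpha=n-(p-1)(C-1)-1$, and write a nonzero $\x\in(Z_p\cup\{0\})^n$ in blocks as $(\y_1,\ldots,\y_t)$.

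\smallskip
\noindent{\bf First case: some $A_\ell(\y_\ell)$ differs from $Z_p$.} Let $\nu(\x)=\sum_\ell\nu_\ell(\y_\ell)$, and let $\sigma(\x)=\sigma_\ell(\y_\ell)$ for the first nonzero block. A block with $A_\ell(\y_\ell)\neq Z_p$ contributes at most $(p-1)+n_\ell-(p-1)C-1$, so $1\leq\nu(\x)\leq\alpha$.

\smallskip
\noindent{\bf Second case: all $A_\ell(\y_\ell)$ equal $Z_p$.} Say that a color {\em occurs at $u$} if some tuple $(e_1,\ldots,e_t)$ of this color satisfies $e_\ell\subseteq\supp_u(\y_\ell)$ for all $\ell$. Some color occurs at each $u$, and no color occurs at every $u$. Let $i$ be the least color that occurs, and let $J$ be the set of places where it does. Then $i\leq C-1$ and $1\leq|J|\leq p-1$. Put $\nu(\x)=\alpha+(i-1)(p-1)+|J|$ and $\sigma(\x)=\varepsilon(J)$, so that $\alpha<\nu(\x)\leq n-1$.

\smallskip
Let $\x\subseteq\x'$ have the same value of $\nu$. They fall under the same case. In the first one, they agree on every $\nu_\ell$, so they have the same nonzero blocks and the same sign. In the second one, they have the same $i$ and the same $J$. Lemma~\ref{lem:tucker} thus applies with $m=n-1$, which is absurd.
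\end{proof}

\section{Proof of the result for ranks not dividing each other}\label{sec:mixed}

\subsection{Main steps of the proof}
The heart of the matter is the coprime case, which is proved in Section~\ref{subsec:coprime}.

\begin{lemma}\label{lem:coprime}
Let $q=p^a$ with $p$ prime and $a\geq1$, and let $s>q$ be an integer not divisible by $p$. If $\cd_q(\hyp_1)>a(q-1)C$ and $\cd_s(\hyp_2)>6qs^2C^2$, then $\KG^q(\hyp_1)\times\KG^s(\hyp_2)$ is not $C$-colorable.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{thm:mixed}$]
Assume that $\cd_r(\hyp_1)>a(r-1)C$ and $\cd_s(\hyp_2)>6rs^2C^2$. We show by induction on $\gcd(r,s)$ that the product is not $C$-colorable. If $\gcd(r,s)=1$, this is Lemma~\ref{lem:coprime}. Otherwise, write $r=p'r'$ and $s=p's'$ with $p'$ prime. Then $r'/\gcd(r',s')=p^a$, so $2\leq r'\leq s'$. Put
$$\T_1=\T^{\cd}_{r',\,a(r'-1)C}(\hyp_1)\qquad\text{and}\qquad\T_2=\T^{\cd}_{s',\,6r's'^2C^2}(\hyp_2).$$
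Lemma~\ref{lem:defect} gives $\cd_{p'}(\T_1)>a(p'-1)C$ and $\cd_{p'}(\T_2)>6(p'^3-p')r's'^2C^2$. Both bounds are at least $(p'-1)C$. By induction, $\KG^{r'}(\hyp_1[A_1])\times\KG^{s'}(\hyp_2[A_2])$ is not $C$-colorable when $A_1\in E(\T_1)$ and $A_2\in E(\T_2)$. We conclude with Lemma~\ref{lem:lift}.
\end{proof}

\subsection{A Borsuk--Ulam lemma for Lipschitz functions}\label{subsec:bu}
Fix $s\geq2$ and $m\geq1$. The group $Z_s$ acts freely on $\Omega=Z_s^m$ by multiplication of all entries. We call $h:\Omega\to\Z$ {\em Lipschitz} if changing one entry changes $h$ by at most one.

For a prime power number of parts, Lipschitz functions have been balanced by means of topological division theorems~\cite{DuFu25,HoMaMeSu25}. Here $s$ is arbitrary, and we use a subspace that is almost invariant under multiplication by any such function. The construction was suggested by Huang's signed hypercube~\cite{Hu19}, in which anticommutation produces a spectral gap of order $\sqrt m$. Its use follows the pattern of the vanishing arguments for twisted Dirac operators of Gromov and Lawson~\cite{GrLa80} and Llarull~\cite{Ll98}.

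\begin{lemma}\label{lem:subspace}
There are an integer $N$ and a subspace $U$ of the Hermitian space $\mathcal E$ of functions $\Omega\to\CC^N$ with the following properties, where $P$ is the orthogonal projection on $U$.
\begin{enumerate}
\item $U$ is invariant under the action of $Z_s$ on $\Omega$, and a generator of $Z_s$ has trace $\pm1$ on $U$.
\item For every Lipschitz $h:\Omega\to\Z$, acting by multiplication, $\|(1-P)hP\|\leq\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\CC^{Z_s}$, let $\Pi_j$ be the orthogonal projection on the constants if $j$ is even, and on their orthogonal complement if $j$ is odd. Form the chain complex with one copy of $\CC^{Z_s}$ in each degree $j\geq0$, and with differential $\sqrt j\,\Pi_j$ from degree $j$ to degree $j-1$. In degree $j$, its Laplacian $\partial^*\partial+\partial\partial^*$ is $j\Pi_j+(j+1)\Pi_{j+1}$, whose eigenvalues are $j$ and $j+1$. Its only homology is in degree zero, and is the trivial representation $\CC$ of $Z_s$.

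Let $(\mathcal E_\bullet,\partial)$ be the $m$th tensor power of this complex, with the usual signs. The space $\mathcal E_J$ is an orthogonal sum of copies of $\CC^\Omega$, indexed by the tuples of nonnegative integers $(j_1,\ldots,j_m)$ with sum $J$. The differential commutes with $Z_s$, and the homology is again $\CC$ in degree zero. The differential of each tensor factor anticommutes with those of the other factors and with their adjoints, so the Laplacian is the sum of the $m$ Laplacians. Its spectrum on $\mathcal E_m$ therefore lies in $[m,2m]$.

Put $\mathcal E=\mathcal E_m$ and $U=\ker(\partial:\mathcal E_m\to\mathcal E_{m-1})$. The sequence
$$0\longrightarrow U\longrightarrow\mathcal E_m\longrightarrow\cdots\longrightarrow\mathcal E_0\longrightarrow\CC\longrightarrow0$$
is exact. A generator of $Z_s$ fixes no point of $\Omega$, so it has trace zero on each $\mathcal E_J$. This proves~(1).

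On $\mathcal E_m$, we have $\|\partial\|\leq\sqrt{2m}$. On $U^\perp$ the Laplacian equals $\partial^*\partial$, so $\|\partial z\|\geq\sqrt m\,\|(1-P)z\|$ for all $z\in\mathcal E_m$. The matrix of $\partial$ only links points of $\Omega$ that differ in at most one entry, and $k=(\ii^k-\ii^{-k})/(2\ii)$ for $k\in\{-1,0,1\}$, where $\ii=\sqrt{-1}$. With $Y$ denoting multiplication by $\ii^h$, which is unitary, it follows that
$$h\partial-\partial h=\frac1{2\ii}\left(Y\partial Y^{-1}-Y^{-1}\partial Y\right).$$
This commutator thus has norm at most $\sqrt{2m}$. For $z\in U$ we get
$$\sqrt m\,\|(1-P)hz\|\leq\|\partial hz\|=\|(\partial h-h\partial)z\|\leq\sqrt{2m}\,\|z\|,$$
which proves~(2).
\end{proof}

Let $W_r\subset\R^{Z_r}$ be the space of vectors with sum zero, on which $Z_r$ acts by permuting coordinates. A generator $\omega$ satisfies $\det(1-\omega\,|\,W_r)=\prod_{u\in Z_r\setminus\{1\}}(1-u)=r$.

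We need one fact from equivariant $K$-theory. Let $\Gamma$ be a finite group, $L$ a one-dimensional unitary representation, and $S(L^d)$ the unit sphere of $L^{\oplus d}$. If two complex representations $R_0,R_1$ of $\Gamma$ define isomorphic $\Gamma$-vector bundles over $S(L^d)$, then $R_0-R_1$ is divisible by $(1-L)^d$ in the representation ring of $\Gamma$. This is the exact sequence of the pair (ball, sphere) combined with the Thom isomorphism; see~\cite[Section~3]{Se68}.

\begin{lemma}\label{lem:bu}
Let $q=p^a$ with $p$ a prime not dividing $s$, and let $d>a(q-1)C$. Let $\Gamma=Z_q\times Z_s$ act on $S^{2d-1}\subset\CC^d$ through multiplication by $Z_q$, on $\Omega$ through $Z_s$, and in the natural way on $V=(W_q^{\,C}\oplus W_s^{\,C'})\otimes\CC$, where $C'\geq0$. Let $F:S^{2d-1}\times\Omega\to V$ be continuous and equivariant. Assume that each function $F(\xi,\cdot)$ is a finite sum $\sum_jh_jv_j$, with $h_j:\Omega\to\Z$ Lipschitz, $v_j\in V$, and $\sum_j\|v_j\|\leq\Lambda$. Then $\|F(\xi,\y)\|\leq\sqrt2\,\Lambda$ at some point $(\xi,\y)$.
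\end{lemma}

\begin{proof}
Suppose not. For $v\in V$, let $\kappa(v)$ be the sum of exterior multiplication by $v$ and its adjoint, acting on $\bigwedge V$. This operator is real-linear in $v$, it exchanges $\bigwedge^{\rm even}V$ and $\bigwedge^{\rm odd}V$, and $\|\kappa(v)z\|=\|v\|\,\|z\|$. Take $\mathcal E,U,P$ from Lemma~\ref{lem:subspace}. Let $D_\xi$ be the operator on $\mathcal E\otimes\bigwedge V$ that acts by $\kappa(F(\xi,\y))$ at the point $\y\in\Omega$. Thus $D_\xi=\sum_jh_j\otimes\kappa(v_j)$. For nonzero $z\in U\otimes\bigwedge V$, we have
$$\|D_\xi z\|>\sqrt2\,\Lambda\|z\|\qquad\text{and}\qquad\|(1-P)D_\xi z\|\leq\sqrt2\,\Lambda\|z\|,$$
the second inequality coming from Lemma~\ref{lem:subspace}. Hence $PD_\xi$ is invertible on $U\otimes\bigwedge V$, and it maps $U\otimes\bigwedge^{\rm even}V$ isomorphically onto $U\otimes\bigwedge^{\rm odd}V$. It is continuous in $\xi$, and $\gamma PD_\xi\gamma^{-1}=PD_{\gamma\xi}$ for $\gamma\in\Gamma$. These two representations therefore define isomorphic $\Gamma$-vector bundles over $S^{2d-1}=S(L^d)$, where $L$ is the standard character of $Z_q$.

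Their difference is thus divisible by $(1-L)^d$. Evaluate characters at $\gamma=(\zeta,\omega)$, where $\zeta$ generates $Z_q$ and $\omega$ generates $Z_s$. We obtain
$$\pm\,q^Cs^{C'}=\operatorname{tr}(\gamma\,|\,U)\,\det(1-\gamma\,|\,V)=(1-\zeta)^d\beta$$
for some algebraic integer $\beta$. With $\varphi$ denoting Euler's function, $(1-\zeta)^{\varphi(q)}$ is $p$ times a unit. Raising the identity to the power $\varphi(q)$ shows that $p^d$ divides $(q^Cs^{C'})^{\varphi(q)}$. As $p$ does not divide $s$, we get $d\leq aC\varphi(q)\leq a(q-1)C$, a contradiction.
\end{proof}

\subsection{The case of coprime ranks}\label{subsec:coprime}

\begin{proof}[Proof of Lemma~$\ref{lem:coprime}$]
Suppose that $c$ is a proper coloring with colors in $[C]$. Identify $V(\hyp_1)$ with $[n]$ and $V(\hyp_2)$ with $[m]$. Put $d=a(q-1)C+1$, so that $2\leq d\leq\cd_q(\hyp_1)\leq n$. Also $d\leq q^2C$, because $a\leq q-1$.

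\smallskip
\noindent{\bf A complex for the first factor.} Let $Q$ be the poset of vectors in $(Z_q\cup\{0\})^n$ with at most $d-1$ zero entries, and let $|Q|$ be its order complex. We claim that $|Q|$ is $(d-2)$-connected. Add to $Q$ the vectors with $j$ zeros, for $j=d,\ldots,n$ in turn. Each new vector cones off a subdivision of the $j$-fold join of $Z_q$, which is a wedge of $(j-1)$-spheres. This does not alter the homotopy groups in degrees at most $d-2$. The final complex is a cone with apex $\zero$, and the claim follows. Consequently, the join $|Q|*|Q|$ is $(2d-2)$-connected, and there is a $Z_q$-equivariant map $S^{2d-1}\to|Q|*|Q|$; see~\cite[Lemma~6.2.2]{Ma03}.

No $\x\in Q$ is independent for $\hyp_1$. We can thus choose $u(\x)\in Z_q$ and an edge $e(\x)$ of $\hyp_1$ contained in $\supp_{u(\x)}(\x)$. Since $Z_q$ acts freely on $Q$, we may take $e$ invariant and $u$ equivariant.

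\smallskip
\noindent{\bf Lipschitz functions for the second factor.} For $\x\in Q$, $i\in[C]$, $v\in Z_s$, and $\y\in\Omega=Z_s^m$, let $f_{\x,i,v}(\y)$ be the least size of a set of vertices meeting all members of
$$\{e'\in E(\hyp_2):\,e'\subseteq\supp_v(\y),\ c(e(\x),e')=i\}.$$
Put $b_{\x,i}(\y)=\min_vf_{\x,i,v}(\y)$. Adding or deleting one vertex of $\supp_v(\y)$ changes $f_{\x,i,v}$ by at most one, so all these functions are Lipschitz. Setting to zero the entries of $\y$ in a smallest such set, for each $i$ and $v$, leaves a vector that is independent for $\hyp_2$. Hence
\begin{equation}\label{eq:depth}
\sum_{i,v}f_{\x,i,v}(\y)\geq\cd_s(\hyp_2).
\end{equation}

The properness of $c$ is used as follows.

\smallskip
\noindent$(*)$ {\em For every chain of $Q$, every $\y$, and every $i$, there is a $u\in Z_q$ such that $b_{\x,i}(\y)=0$ for all $\x$ in the chain with $u(\x)=u$.}

\smallskip
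\noindent Otherwise, choose for each $u$ an element $\x_u$ of the chain with $u(\x_u)=u$ and $b_{\x_u,i}(\y)>0$. The $q$ edges $e(\x_u)$ are pairwise disjoint, since they lie in different supports of the top of the chain. As $s\geq q$, there is a surjection $\psi:Z_s\to Z_q$. For each $v\in Z_s$, there is an edge $e'_v\subseteq\supp_v(\y)$ with $c(e(\x_{\psi(v)}),e'_v)=i$. These $s$ pairs form a monochromatic edge of the product, a contradiction.

\smallskip
\noindent{\bf The equivariant map.} For $r\in\{q,s\}$ and $u\in Z_r$, let $\delta_u\in W_r$ be the orthogonal projection of the basis vector indexed by $u$. A point $\mu\in|Q|$ is a convex combination $\sum_{\x}\mu_{\x}\x$ supported on a chain. For $i\in[C]$ and $0\leq j\leq d-1$, define
$$G_i(\mu,\y)=\sum_{\x}\mu_{\x}\,b_{\x,i}(\y)\,\delta_{u(\x)}\in W_q,\qquad G'_{i,j}(\mu,\y)=\sum_{\x\text{ with }j\text{ zeros}}\mu_{\x}\sum_{v\in Z_s}f_{\x,i,v}(\y)\,\delta_v\in W_s.$$
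Together they form a continuous map $F_0:|Q|\times\Omega\to W_q^{\,C}\oplus W_s^{\,dC}$. It is equivariant under $Z_q\times Z_s$, because $f_{\x,i,v}$ depends on $\x$ only through $e(\x)$, and $f_{\x,i,\omega v}(\omega\y)=f_{\x,i,v}(\y)$ for $\omega\in Z_s$. For fixed $\mu$, it is a sum of Lipschitz functions times vectors whose norms add up to at most $\Lambda=(s+1)C$.

We now bound $\|F_0\|$ from below. For real numbers $(w_u)_{u\in Z_r}$, any difference $w_u-w_{u'}$ is at most $\sqrt2\,\|\sum_uw_u\delta_u\|$. Therefore
$$\sum_u\Bigl(w_u-\min_{u'}w_{u'}\Bigr)\leq\sqrt2\,r\,\Bigl\|\sum_uw_u\delta_u\Bigr\|.$$
In $G_i$, the least coefficient of a $\delta_u$ is zero by~$(*)$. In $G'_{i,j}$, at most one $\x$ contributes, since a chain has at most one element with $j$ zeros. So at each point $(\mu,\y)$,
$$\sum_{\x}\mu_{\x}b_{\x,i}\leq\sqrt2\,q\,\|G_i\|\qquad\text{and}\qquad\sum_{\x}\mu_{\x}\sum_v(f_{\x,i,v}-b_{\x,i})\leq\sqrt2\,s\sum_j\|G'_{i,j}\|.$$
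Averaging~\eqref{eq:depth} with the weights $\mu_{\x}$ and applying the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq:lower}
\cd_s(\hyp_2)\leq\sqrt2\,s\Bigl(q\sum_i\|G_i\|+\sum_{i,j}\|G'_{i,j}\|\Bigr)\leq\sqrt2\,s\sqrt{q^2C+dC}\;\|F_0\|\leq2qsC\,\|F_0\|.
\end{equation}

Finally, extend $F_0$ to the join, with values in the complexification, by
$$F\bigl(\lambda\mu\oplus(1-\lambda)\mu',\,\y\bigr)=\lambda F_0(\mu,\y)+\ii\,(1-\lambda)F_0(\mu',\y).$$
By~\eqref{eq:lower}, we have $\|F\|\geq\cd_s(\hyp_2)/(2\sqrt2\,qsC)$ everywhere. Composed with the map $S^{2d-1}\to|Q|*|Q|$, it satisfies the assumptions of Lemma~\ref{lem:bu} with $C'=dC$ and the same $\Lambda$. Hence
$$\cd_s(\hyp_2)\leq2\sqrt2\,qsC\cdot\sqrt2\,(s+1)C=4qs(s+1)C^2\leq6qs^2C^2,$$
contrary to our assumption.
\end{proof}

\section{Further consequences}\label{sec:further}

By Theorem~\ref{thm:chain}, Zhu's equality holds for every product of Kneser hypergraphs whose ranks divide each other, provided that each factor satisfies $\chi(\KG^r(\hyp))=\lceil\eta_r(\hyp)/(r-1)\rceil$. The families of this kind described in~\cite{HaMe16}, through the alternation number, and in~\cite{AbAlTa18}, through the equitable defect, can therefore be combined in a single product.

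Theorem~\ref{thm:chain} also gives a linear bound for any two ranks, at the price of rounding up the larger one.

\begin{corollary}\label{cor:round}
Let $2\leq r\leq s$ and $R=r\lceil s/r\rceil$. Then
$$\chi\left(\KG^r(\hyp_1)\times\KG^s(\hyp_2)\right)\geq\min\left\{\frac{\eta_r(\hyp_1)}{r-1},\ \frac{\eta_R(\hyp_2)}{R-1}\right\}.$$
\end{corollary}

\begin{proof}
In an edge of $\KG^r(\hyp_1)\times\KG^R(\hyp_2)$, select one pair for each of the $r$ first entries. These pairs have at most $r\leq s$ distinct second entries. Add pairs with new second entries until there are exactly $s$ of them. The result is an edge of $\KG^r(\hyp_1)\times\KG^s(\hyp_2)$. A proper coloring of the latter product is thus proper for the former, to which Theorem~\ref{thm:chain} applies.
\end{proof}

For $\KG^s(n,k)$ with $r\nmid s$, this gives no useful bound when $n\leq Rk$. Theorem~\ref{thm:mixed} has no such restriction.

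\begin{remark}
The statement one would like is Corollary~\ref{cor:chain} without the divisibility assumption. We have neither proved nor disproved it, even for $K_n\times\KG^3(n',k)$ with two factors of equal chromatic number. When $r/\gcd(r,s)$ is neither $1$ nor a prime power, which first happens for $(r,s)=(6,7)$, we do not know whether the chromatic number of the product must tend to infinity with those of the factors. The obstacle for our method is that an edge of the product uses some vertex of the factor of smaller rank more than once. In $(*)$ we arrange this by treating that factor through the complex $|Q|$, and this is the side on which Lemma~\ref{lem:bu} requires a prime power.
\end{remark}

\end{document}
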